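\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=15.7cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bA}{\mathbf A}\newcommand{\bF}{\mathbf F}\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bR}{\mathbf R}\newcommand{\bZ}{\mathbf Z}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bm}{\mathbf m}
\newcommand{\bx}{\mathbf x}\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\sD}{\mathscr D}\newcommand{\sX}{\mathscr X}
\newcommand{\sF}{\mathsf F}\newcommand{\ff}{\mathsf f}
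\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\def\leq{\leqslant}\def\geq{\geqslant}

\begin{document}

\title[A uniform bound for a shifted convolution sum]
{A uniform bound for the $GL(3)\times GL(2)$ shifted convolution sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1(1,n)$ and $\lambda_2(n)$ be the Hecke eigenvalues of cusp forms for
$SL(3,\bZ)$ and $SL(2,\bZ)$. We show that the smoothed sum of
$\lambda_1(1,n)\lambda_2(n+h)$ over $n\asymp X$ is $O(X^{\frac{12}{13}+\varepsilon})$,
uniformly in the whole range $1\leq|h|\leq X$. This improves Xi's exponent
$\frac{21}{22}$. The proof replaces the circle method by a mean square over shifts in a
progression modulo the square of a prime, which is estimated through Eisenstein series
on $GL(3)$.
\end{abstract}
\maketitle

\section{Introduction}

The shifted convolution problem asks how two multiplicative sequences correlate when their
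arguments differ by an integer $h\neq0$. Such correlations form the off-diagonal terms in
moments of $L$-functions, where $h$ may be as large as the length of the sum. This makes
uniformity in $h$ an essential part of the problem.

Let $\pi_1$ be a Hecke--Maass cusp form for $SL(3,\bZ)$, and $\pi_2$ a holomorphic or Maass
Hecke cusp form for $SL(2,\bZ)$, with normalized coefficients $\lambda_1(1,n)$ and
$\lambda_2(n)$. For a fixed smooth function $V$ supported in $[1,2]$, put
\[
\sD_h(X)=\sum_{n\geq1}\lambda_1(1,n)\lambda_2(n+h)V\Big(\frac nX\Big).
\]
The trivial bound is $X^{1+\varepsilon}$. Munshi \cite{Mu13} obtained the first power
saving, using Jutila's circle method with factorable moduli. After a correction recorded in
\cite{Xi18}, his saving is $\frac1{26}$. Xi \cite{Xi18} combined this approach with
estimates for trace functions and proved that $\sD_h(X)\ll X^{\frac{21}{22}+\varepsilon}$ for
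$1\leq|h|\leq X$. With the divisor function in place of $\lambda_2$, Blomer and Li
\cite{BL25} saved $\frac1{42}$, and Hu and L\"u \cite{HL26} have recently raised this to
$\frac1{22}$. We increase Xi's saving to $\frac1{13}$, in the same range of shifts.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$. Uniformly in $1\leq|h|\leq X$,
\[
\sD_h(X)\ll_{\pi_1,\pi_2,V,\varepsilon}X^{\frac{12}{13}+\varepsilon}.
\]
\end{theorem}

The proof starts from positivity. We take a prime $p\asymp X^{1/13}$ and, roughly speaking,
bound $|\sD_h(X)|^2$ by the sum of $|\sD_k(X)|^2$ over $k\equiv h\pmod{p^2}$. After $n$ is
split into classes modulo $p$, this mean square becomes a sum of periods along a maximal
parabolic subgroup of $GL(3)$. Each period is the inner product of an incomplete Eisenstein
series with a product of two vectors in $\pi_1$. We bound the norm of the Eisenstein series
by unfolding. We bound the norms of the products on average, using an incidence estimate in
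$\bP^2(\bZ/p^2\bZ)$ and a computation with nilpotent matrices. No bounds for algebraic
exponential sums are needed.

Several ingredients come from earlier work. The Kirillov model was applied to shifted
convolution sums by Blomer and Harcos \cite{BH08}. Averaging over unipotent translates before
applying Cauchy's inequality is a device of Venkatesh \cite{Ve10}. Bounding triple products by
the $L^2$-norm of a product of vectors goes back to Good \cite{Go81} and Bernstein--Reznikov
\cite{BR99}. Our local vectors are translates of Howe vectors, and the way we use them is
inspired by the orbit method of Nelson and Venkatesh \cite{NV21}. The incidence estimate
is a finite form of an argument of C\'ordoba \cite{Co77}.

When $\lambda_1(1,n)$ is replaced by the ternary divisor function $\tau_3(n)$, one can open
the convolution; see Pitt \cite{Pi95}. In that case, for holomorphic $\pi_2$,
Topacogullari \cite{To16} obtained the exponent $\frac56+\frac7{192}$ when $h\ll X^{2/3}$. For
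$\sum_{n<N}\tau_3(n)\lambda_2(N-n)$, where the shift is as large as the length, his exponent
is $\frac{11}{12}$. For averages of $\sD_h(X)$ over $h$, see \cite{Su17,HS22,Le22}.

\subsection*{Notation and convention}
Let $\bA$ be the ring of adeles of $\bQ$, and $\psi=\prod_v\psi_v$ the standard character of
$\bQ\backslash\bA$. We embed $H=GL_2$ in $G=PGL_3$ by $g\mapsto\diag(g,1)$. With $E_{ij}$ the
matrix units, put
\[
n(x)=1+xE_{12},\qquad u(z,y)=1+zE_{13}+yE_{23},\qquad \ba(y)=\diag(y,1)\in H.
\]
Let $N=\{n(x)\}$, $U=\{u(z,y)\}$, $N_3=NU$ and $P=UH$. Let $\bar U$ be the transpose of $U$, and
$T$ the diagonal torus of $G$. We write $[G]=G(\bQ)\backslash G(\bA)$, and similarly for other
groups. Groups act on functions by right translation: $(g\varphi)(x)=\varphi(xg)$.

Haar measures are fixed once and for all, so that $\bQ\backslash\bA$ and the groups of
$\bZ_\ell$-points have volume $1$. An integral over a compact group is taken with respect to
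its probability measure. Unless otherwise indicated, $\|\cdot\|$ is an $L^2$-norm; for
functions on $[H]$ it is taken modulo the positive real scalars $\bR_+$. The letter $p$ denotes
a sufficiently large prime not dividing $h$. Implied constants never depend on $p$, $h$ or $X$,
and $\varepsilon$ may change from line to line.

\section{Background on automorphic forms}

We also write $\pi_1,\pi_2$ for the spaces of smooth vectors in the corresponding cuspidal
representations of $G(\bA)$ and $PGL_2(\bA)$. These vectors are bounded functions. A function is
\emph{unramified} at $\ell$ if it is fixed by $G(\bZ_\ell)$, respectively $H(\bZ_\ell)$.
Derivatives are taken at the real place, with respect to a fixed basis of the Lie algebra. For
$F\in\pi_1$ put
\[
F_\psi(g)=\int_{(\bQ\backslash\bA)^2}F(u(z,y)g)\psi(-y)\ud z\ud y .
\]

The numbers $\lambda_2(n)$ are real. By Rankin--Selberg theory and \cite{KS03},
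\begin{equation}\label{eq:RS}
\sum_{n\leq x}\big(|\lambda_1(1,n)|^2+\lambda_2(n)^2\big)\ll x^{1+\varepsilon},\qquad
\lambda_2(n)\ll n^{1/4}.
\end{equation}

The Kirillov model of a generic irreducible unitary representation of $GL_r(\bR)$ contains all
smooth Whittaker-type functions on $GL_{r-1}(\bR)$ that are compactly supported modulo the
upper unipotent subgroup; see \cite[\S3]{JS81} and \cite[Proposition 5]{Ja10}. The
Fourier--Whittaker expansion therefore gives the following.

\begin{lemma}\label{lm:Kirillov}
Given $V_1,V_2\in C_c^\infty(\bR_+)$, there are $F\in\pi_1$ and $f\in\pi_2$, unramified at all
primes, such that for $x\in\bA$ and $y\in\bR_+$,
\begin{align*}
F_\psi(n(x)\ba(y))&=y\sum_{n\geq1}\lambda_1(1,n)V_1(ny)\psi(nx),\\
f(n(x)\ba(y))&=y^{1/2}\sum_{m\geq1}\lambda_2(m)V_2(my)\psi(mx).
\end{align*}
\end{lemma}

We need one fact from spectral theory. Let $B_2$ be the upper triangular subgroup of $SL_2$, and
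$\mathcal Y=B_2(\bQ)N(\bA)\backslash SL_2(\bA)$. For $\phi\in C_c(\mathcal Y)$ put
$E\phi(m)=\sum_{\gamma\in B_2(\bQ)\backslash SL_2(\bQ)}\phi(\gamma m)$.

\begin{lemma}\label{lm:Selberg}
We have
\[
\|E\phi\|^2\leq2\|\phi\|^2+\frac1{\operatorname{vol}[SL_2]}\Big|\int_{\mathcal Y}\phi\Big|^2.
\]
If $\Theta\in L^2([SL_2])$ has mean zero, then its constant term along $N$ has
$L^2(\mathcal Y)$-norm at most $\sqrt2\,\|\Theta\|$.
\end{lemma}

\begin{proof}
The first claim follows from the inner product formula for incomplete Eisenstein series, see
\cite[\S\S3--4]{GJ79}. Indeed, the intertwining operator is unitary on the unitary axis, and its only
pole to the right of that axis contributes the projection of $E\phi$ onto the constants. The
second claim is the dual of the first.
\end{proof}

Put $K=GL_3(\bZ_p)$ and $K_H=GL_2(\bZ_p)$, with principal congruence subgroups $K(q)$ and
$K_H(q)$. Each $\xi\in M_3(\bF_p)$ defines a character of $K(p)$ by
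\[
\chi_\xi(1+pZ)=\psi_p\big(\tr(\xi Z)/p\big).
\]
A function $\varphi$ has \emph{frequency} $\xi$ if $k\varphi=\chi_\xi(k)\varphi$ for all
$k\in K(p)$. In that case $k\varphi$ has frequency $k\xi k^{-1}$ for $k\in K$. Let
$\mathsf P_\xi=\int_{K(p)}\overline{\chi_\xi(k)}\,k\ud k$ be the projection onto such functions.
We use the same terminology for $K_H(p)$ and $2\times2$ matrices. Finally, for $q$ a power of
$p$, define elements of $H(\bQ_p)$ by
\[
z_q=\diag(q,q),\qquad d_q=z_q\ba(q)=\diag(q^2,q).
\]

\section{Periods and Eisenstein series}

Fix a non-negative $w\in C_c^\infty(\bR_+)$ with $w(1)>0$. For functions $\Upsilon$ on $[G]$ and
$\Theta$ on $\bR_+\backslash[H]$, define
\[
\cP_Y(\Upsilon,\Theta)=\int_{[H]}\int_{[U]}\Upsilon(ug)\Theta(g)\,w(Y|\det g|)\ud u\ud g .
\]
This is an integral against a measure of total mass $O(1)$. Let $\|\Upsilon\|_*$ be the sum of the
$L^2$-norms of the derivatives of $\Upsilon$ of order at most $2$.

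\begin{lemma}\label{lm:period}
Let $Y\geq p^2$. Let $\Upsilon$ be smooth with bounded derivatives, and $\Theta$ bounded and
continuous, both unramified away from $p$.

\textup{(i)} If $\Upsilon$ is fixed by $\bar U(p\bZ_p)$, and $\int_{[SL_2]}\Theta(mg)\ud m=0$ for
all $g$, then
\[
\cP_Y(\Upsilon,\Theta)\ll(p^2/Y)^{1/4}\|\Theta\|_\infty\|\Upsilon\|_* .
\]

\textup{(ii)} Let $\zeta=\diag(\zeta',\zeta'')$, with $\zeta'\in M_2(\bF_p)$ and
$\zeta''\in\bF_p$, have trace zero and three distinct eigenvalues in $\overline\bF_p$. If
$\Upsilon$ has frequency $\zeta$ and $\Theta$ has frequency $-\zeta'$, then
\[
\cP_Y(\Upsilon,\Theta)\ll(p^2/Y)^{1/2}\|\Theta\|\,\|\Upsilon\|_* .
\]
\end{lemma}

\begin{proof}
Put $Y_0=Y/p^2$, $\Upsilon_0=z_p\Upsilon$ and $\Theta_0=z_p\Theta$. Then
$\cP_Y(\Upsilon,\Theta)=\cP_{Y_0}(\Upsilon_0,\Theta_0)$, and in both cases $\Upsilon_0$ is fixed by
$\bar U(\bZ_p)$. Let $\eta$ be a continuous function supported in the unit disc of
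$\bar U(\bR)\simeq\bR^2$, with $|\eta|\leq1$. Define $\varphi$ on $H(\bQ)U(\bA)\backslash G(\bA)$ by
\[
\varphi(ug\bar u_\infty\bar u_pk)=\Theta_0(g)\,w(Y_0|\det g|)\,|\det g|\,\eta(\bar u_\infty)
\]
for $ug\in P(\bA)$, $\bar u_\infty\in\bar U(\bR)$, $\bar u_p\in\bar U(\bZ_p)$ and
$k\in\prod_{\ell\neq p}G(\bZ_\ell)$, and by zero elsewhere. Put
$E_\varphi(x)=\sum_{\gamma\in P(\bQ)\backslash G(\bQ)}\varphi(\gamma x)$. Up to a factor $\asymp1$,
Haar measure in these coordinates is $|\det g|^{-1}\ud u\ud g\ud\bar u_\infty\ud\bar u_p\ud k$. Hence
\[
\|\varphi\|^2\ll\frac{\|\Theta\|^2}{Y_0},\qquad
\Big|\int_{\bar U(\bR)}\eta(\bar u)\cP_{Y_0}(\bar u\Upsilon_0,\Theta_0)\ud\bar u\Big|
\asymp\Big|\int_{[G]}\Upsilon_0E_\varphi\Big|\leq\|\Upsilon\|\,\|E_\varphi\| .
\]
The supremum over $\eta$ bounds the $L^1$-norm of
$\bar u\mapsto\cP_{Y_0}(\bar u\Upsilon_0,\Theta_0)$ on the disc, and the same applies to its
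derivatives. The Sobolev embedding $W^{2,1}\subset C^0$ in dimension two gives
\begin{equation}\label{eq:Sobolev}
\cP_Y(\Upsilon,\Theta)\ll\|\Upsilon\|_*\sup_\eta\|E_\varphi\| .
\end{equation}

We compute $\|E_\varphi\|^2$ by unfolding. The integrals converge absolutely, since $E_{|\varphi|}$
is dominated by a multiple of the number of lattice points in a ball of $\bR^3$, which is square
integrable on the space of lattices \cite{Ro55}. Let $M$ and $M'$ be the upper left and lower right
copies of $SL_2$ in $G$. Let $s\in M'(\bQ)$ be the Weyl element, and $U'=\{1+xE_{12}+zE_{13}\}$. Then
$G=P\sqcup PsP$ and $P\cap s^{-1}Ps=TU'$. Write $\varphi_N(x)=\int_{[N]}\varphi(nx)\ud n$.
Conjugation by $s$ interchanges the two root subgroups of $U'$, so integration over $[U']$ gives
\[
\|E_\varphi\|^2=\|\varphi\|^2+\int_{T(\bQ)U'(\bA)\backslash G(\bA)}
\varphi_N(sx)\overline{\varphi_N(x)}\ud x .
\]

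We evaluate the last integral along the orbits of $M'(\bA)$. Let $y_1=|t_1/t_2|$ and $y_2=|t_2/t_3|$,
where $\diag(t_1,t_2,t_3)$ is the torus part in the Iwasawa decomposition. On the support of
$\varphi_N$ we have $y_1y_2^2\asymp1/Y_0$, while $y_1^2y_2$ is constant along each orbit. Thus
$\phi_x(m)=\varphi_N(mx)$, $m\in M'(\bA)$, belongs to $C_c(\mathcal Y)$. On its support $y_1$ and $y_2$
vary only by bounded factors, and this support has measure $\ll y_2^{-1}\asymp(Y_0y_1)^{1/2}$. By
unfolding on $SL_2$, the orbit of $x$ contributes $\|E\phi_x\|^2-\|\phi_x\|^2$. Lemma
\ref{lm:Selberg} now gives
\begin{equation}\label{eq:norm}
\|E_\varphi\|^2\ll\|\varphi\|^2+\|\varphi_N\|^2+\mathcal R,\qquad
\mathcal R=\int_{T(\bQ)(M'U')(\bA)\backslash G(\bA)}|\Lambda'(x)|^2\ud x,
\end{equation}
where $\Lambda'(x)=\int_{\mathcal Y}\phi_x$. Put also $\Lambda(x)=\int_{[M]}\varphi(mx)\ud m$. If
$\Lambda=0$, then the second part of Lemma \ref{lm:Selberg}, applied along the orbits of $M(\bA)$,
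shows that $\|\varphi_N\|^2\leq2\|\varphi\|^2$.

In case (i) we have $\Lambda=0$ by hypothesis. Cauchy's inequality on each orbit gives
$\mathcal R\ll Y_0^{1/2}\int|\varphi_N|^2y_1^{1/2}$. The region $y_1\leq1$ contributes at most
$2\|\varphi\|^2$ to this integral. For $y_1>1$ we use $\varphi_N\ll\|\Theta\|_\infty/Y_0$ and the fact
that the measure is
\[
(y_1y_2)^{-2}\ud^\times y_1\ud^\times y_2\asymp Y_0y_1^{-1}\ud^\times y_1\ud^\times y_2 .
\]
This region therefore contributes $O(\|\Theta\|_\infty^2/Y_0)$. Hence
$\|E_\varphi\|^2\ll Y_0^{-1/2}\|\Theta\|_\infty^2$, and (i) follows from \eqref{eq:Sobolev}.

In case (ii) we claim that $\Lambda=\Lambda'=0$. The character $\chi_\zeta$ is trivial on $U(p\bZ_p)$,
on $\bar U(p\bZ_p)$ and on scalars. So the Iwahori factorization of $K(p)$ shows that
$z_p^{-1}\varphi$ has frequency $-\zeta$. The functions $z_p^{-1}\Lambda$ and $z_p^{-1}\Lambda'$ have the
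same frequency, and they are left invariant under $R(\bA)$, with $R=MU$ and $R=M'U'$ respectively.
Suppose one of them is non-zero at $x$. Write $x_p=bk$ with $b$ upper triangular and $k\in K$. Since
$b$ normalizes $R$, the character $\chi_{k\zeta k^{-1}}$ is trivial on $R(\bQ_p)\cap K(p)$. Then
$k\zeta k^{-1}$ is block triangular with a scalar $2\times2$ block, so it has a repeated eigenvalue.
This contradiction proves the claim. Now \eqref{eq:norm} gives $\|E_\varphi\|^2\ll\|\Theta\|^2/Y_0$,
and (ii) follows.
\end{proof}

\section{Localized vectors and nilpotent matrices}

In this section $F,F'\in\pi_1$ and $f\in\pi_2$ are unramified at all primes.

\subsection{The vectors}
The translates $d_qF$ and $d_qf$ are fixed by the lower triangular matrices in $K$ and $K_H$. For
regular nilpotent $\xi\in M_3(\bF_p)$ and $\nu\in M_2(\bF_p)$, choose $k\in K$ and $\kappa\in K_H$ such
that $k^{-1}\xi k$ and $\kappa^{-1}\nu\kappa$ are lower triangular, taking the identity when possible. Put
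\[
\tau_\xi=\tau_\xi(F)=p^{5/2}\,\mathsf P_\xi(kd_{p^2}F),\qquad
c_\nu=p^{1/2}\,\mathsf P_\nu(\kappa d_{p^2}f).
\]
We write $\doteq$ for equality up to a constant of modulus one. A regular nilpotent matrix preserves a
unique flag, so the choices affect these vectors only by such constants. Consequently
$k\tau_\xi\doteq\tau_{k\xi k^{-1}}$ and $\kappa c_\nu\doteq c_{\kappa\nu\kappa^{-1}}$ for all $k\in K$ and
$\kappa\in K_H$. For lower triangular $\xi$ and $\nu$, the Iwahori factorization gives
\begin{equation}\label{eq:Howe}
\tau_\xi=p^{5/2}\int_{N_3(p\bZ_p)}\overline{\chi_\xi(n)}\,nd_{p^2}F\ud n,\qquad
c_\nu=p^{1/2}\int_{N(p\bZ_p)}\overline{\chi_\nu(n)}\,nd_{p^2}f\ud n .
\end{equation}

We also need vectors of lower level. For $q\in\{p,p^2\}$ and $v\in\bF_p^2$ put
\[
\phi_q=q^{1/2}\int_{q\bZ_p}u(z,0)d_qF\ud z,\qquad
\mathsf Q_v=\int_{\bZ_p^2}\psi_p\Big(-\frac{v_1z+v_2y}p\Big)u(z,y)\ud z\ud y .
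\]
The first integral equals the average of $d_qF$ over $K(q)$, so $\phi_q$ is fixed by $K(q)$. With
$v_0=(0,1)$ and $t\in\bF_p$, define
\[
\sigma_t=\sigma_t(F)=p\,\mathsf Q_{v_0}\Big(n(t)-\frac1p\sum_{t'\in\bF_p}n(t')\Big)\phi_p .
\]
These vectors are fixed by $K(p)$. They satisfy $n(t')\ba(e)\sigma_t=\sigma_{et+t'}$ for $t'\in\bZ_p$ and
$e\in\bZ_p^\times$.

\subsection{Fourth moments}

\begin{lemma}\label{lm:Radon}
For $q\in\{p,p^2\}$ there is a bounded function $\phi_q^\circ$ on $[G]$ with the following properties.
\begin{itemize}
\item[(a)] The difference $\phi_q-\phi_q^\circ$ is fixed by $N(qp^{-1}\bZ_p)$.
\item[(b)] The elements of $K_H$ that are lower triangular modulo $q$ fix $\phi_q^\circ$.
\item[(c)] The function $S_q=\int_{K_H}|\kappa\phi_q^\circ|^2\ud\kappa$ satisfies
$\|S_q\|\ll\|F\|_\infty^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $\|F\|_\infty=1$. For $g\in[G]$ define a function on $\bP^2(\bZ/q\bZ)$ by
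\[
F_g(\bx)=F(gz_qk\ba(q)),\qquad\text{where }\bx=(1:0:0)k^{-1},\ k\in K.
\]
This is well defined because $F$ is fixed by $K$. By a \emph{fibre} we mean a fibre of the reduction to
$\bP^2(\bF_p)$ if $q=p^2$, and the whole plane if $q=p$. Let $F_g^\circ$ be $F_g$ minus its mean on each
fibre. With $\cL_0$ the line $\{(*:0:*)\}$, put
\[
\phi_q^\circ(g)=q^{-1/2}\sum_{\bx\in\cL_0}F_g^\circ(\bx).
\]
For $\kappa\in K_H$ we have $F_{g\kappa}(\bx)=F_g(\bx\kappa^{-1})$, which gives (b). Next,
$\phi_q(g)=q^{-1/2}\sum_{z\bmod q}F_g(1:0:z)$. The group $N(qp^{-1}\bZ_p)$ preserves each fibre and fixes
each of the remaining points $(pz:0:1)$ of $\cL_0$. This gives (a).

For a line $\cL$ put $R(\cL)=q^{-1}|\sum_{\bx\in\cL}F_g^\circ(\bx)|^2$, so that $R(\cL)\ll q$. Each point
lies on $q+q/p$ lines. Two distinct points lie on $p$ common lines if they are congruent modulo $p$, and on
exactly one otherwise. The dual statements hold for lines. Hence every function $\omega$ with mean zero on
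each fibre satisfies
\[
\frac1q\sum_\cL\Big|\sum_{\bx\in\cL}\omega(\bx)\Big|^2=\sum_\bx|\omega(\bx)|^2 .
\]
Taking $\omega=F_g^\circ$ gives $\sum_\cL R(\cL)\ll q^2$. If $q=p^2$, restricting $F_g^\circ$ to the $p+1$
fibres that meet a given line $\cL$ gives $\sum_{\cL'\equiv\cL\ (p)}R(\cL')\ll p^3$. In both cases it follows
that $\sum_{\cL'}|\cL\cap\cL'|R(\cL')\ll q^2$ for every $\cL$, and so
\[
\sum_\bx\Big(\sum_{\cL\ni\bx}R(\cL)\Big)^2=\sum_{\cL,\cL'}|\cL\cap\cL'|R(\cL)R(\cL')\ll q^4 .
\]
Now $S_q(g)$ is the mean of $R(\cL)$ over the lines through $(0:0:1)$. Replacing $g$ by $gz_qkz_q^{-1}$ with
$k\in K$ moves this point uniformly over the plane. Thus $\int_KS_q(gz_qkz_q^{-1})^2\ud k\ll1$, and integration
over $g$ proves (c).
\end{proof}

\begin{lemma}\label{lm:fourth}
With sums over regular nilpotent matrices, we have
\begin{align}
\sum_\nu|c_\nu(g)|^2&\ll p^2\|f\|_\infty^2\quad\text{for all }g,\label{eq:c}\\
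\sum_{\xi,\xi'}\|\tau_\xi(F)\tau_{\xi'}(F')\|^2&\ll p^{12}\|F\|_\infty^2\|F'\|_\infty^2,\label{eq:tau}\\
\|\sigma_1(F)\sigma_0(F')\|&\ll p\,\|F\|_\infty\|F'\|_\infty.\label{eq:sigma}
\end{align}
\end{lemma}

\begin{proof}
Assume the sup-norms equal $1$. By Bessel's inequality on $K_H(p)$, the $\nu$ that preserve a given line
contribute at most $p$ to \eqref{eq:c}. There are $p+1$ lines, so \eqref{eq:c} follows.

If $\xi$ is lower triangular and regular nilpotent, then $\chi_\xi$ is non-trivial on $N(p\bZ_p)$. By
\eqref{eq:Howe} and Lemma \ref{lm:Radon}(a),
\[
\tau_\xi=p^{3/2}\int_{N_3(p\bZ_p)}\overline{\chi_\xi(n)}\,n\phi_{p^2}^\circ\ud n .
\]
Apply Bessel's inequality on $N_3(p\bZ_p)$ and sum over the $O(p^3)$ flags. This gives the pointwise bound
\[
\sum_\xi|\tau_\xi|^2\ll p^6\int_K|k\phi_{p^2}^\circ|^2\ud k=p^6\int_KkS_{p^2}\ud k .
\]
So $\|\sum_\xi|\tau_\xi|^2\|\ll p^6$, and \eqref{eq:tau} follows from Cauchy's inequality.

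For \eqref{eq:sigma}, put $Z_v=\int_{K_H}|\mathsf Q_v\kappa\phi_p^\circ|^2\ud\kappa$. The functions $Z_v$ with
$v\neq0$ are non-negative translates of one another, and $\sum_vZ_v\leq\int_{U(\bZ_p)}uS_p\ud u$. Hence
$(p^2-1)\|Z_{v_0}\|^2\leq\|S_p\|^2\ll1$. By Lemma \ref{lm:Radon}(a), we may replace $\phi_p$ by $\phi_p^\circ$ in
the definition of $\sigma_t$. Part (b) then gives
\[
\sum_t|\sigma_t|^2\leq p^2\sum_t|\mathsf Q_{v_0}n(t)\phi_p^\circ|^2\leq p^2(p+1)Z_{v_0}.
\]
Therefore $\sum_{t,t'}\|\sigma_t(F)\sigma_{t'}(F')\|^2\ll p^4$. The $p(p-1)$ terms with $t\neq t'$ are equal,
because the affine group of $\bF_p$ is doubly transitive. This proves \eqref{eq:sigma}.
\end{proof}

Call a pair of matrices \emph{free} if its centralizer in $PGL_3(\bF_p)$ is trivial. The conjugacy class of a free
pair has $\asymp p^8$ elements, and the summand in \eqref{eq:tau} is constant on conjugacy classes. So for any
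family $\mathcal F$ of free pairs of regular nilpotent matrices that meets each class $O(1)$ times,
\begin{equation}\label{eq:free}
\sum_{(\xi,\xi')\in\mathcal F}\|\tau_\xi(F)\tau_{\xi'}(F')\|^2\ll p^4\|F\|_\infty^2\|F'\|_\infty^2 .
\end{equation}

\subsection{A family of nilpotent pairs}
Call $\bm=(m_1,m_2)\in\bF_p^2$ \emph{admissible} if $m_1,m_2\notin\{0,h\}$ and $\Delta=m_1m_2-9h^2\neq0$. For such
$\bm$ put
\[
\alpha=-\frac{h^2(m_2+3h)}\Delta,\quad\beta=\frac{h^2(m_1+3h)}\Delta,\quad
\gamma_1=-\alpha-\beta-h,\quad\gamma_2=-\alpha-\beta+h,
\]
so that $m_1\alpha+3h\beta=-h^2$ and $3h\alpha+m_2\beta=h^2$. Define
\[
\xi_1(\bm)=\begin{pmatrix}\alpha&\alpha&\gamma_1\alpha\\ \beta+m_1&\beta+h&\gamma_2\beta\\1&1&\gamma_1\end{pmatrix},
\qquad
\xi_2(\bm)=\begin{pmatrix}\alpha-h&\alpha-m_2&\gamma_1\alpha\\ \beta&\beta&\gamma_2\beta\\1&1&\gamma_2\end{pmatrix}.
\]
Then
\begin{equation}\label{eq:difference}
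\xi_1(\bm)-\xi_2(\bm)=\begin{pmatrix}h&m_2&0\\m_1&h&0\\0&0&-2h\end{pmatrix},
\end{equation}
and the eigenvalues $h\pm\sqrt{m_1m_2}$ and $-2h$ of this matrix are distinct. For a row vector
$\bx=(x_1,x_2,x_3)$, the first relation between $\alpha$ and $\beta$ gives
\begin{equation}\label{eq:row}
\bx\,\xi_1(\bm)=\big(\alpha x_1+(\beta+h)x_2+x_3\big)(1,1,\gamma_1)+(m_1-h)x_2\,(1,0,-\alpha).
\end{equation}
Thus $(0,0,1)\mapsto(1,1,\gamma_1)\mapsto(m_1-h)(1,0,-\alpha)\mapsto0$, so $\xi_1(\bm)$ is regular nilpotent.
Interchanging the first two coordinates turns $\xi_2(\bm)$ into the matrix $\xi_1$ formed with $(-m_2,-m_1,-h)$ in
place of $(m_1,m_2,h)$. Hence $\xi_2(\bm)$ is regular nilpotent as well.

\begin{lemma}\label{lm:direct}
The pairs $(\theta\xi_1(\bm),\theta\xi_2(\bm))$, with $\theta\in\bF_p^\times$ and $\bm$ admissible, are free and
meet each conjugacy class $O(1)$ times.
\end{lemma}

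\begin{proof}
An element of the centralizer commutes with \eqref{eq:difference}, so it has the form $\diag(g,1)$. It preserves the
left kernels of $\xi_1$ and $\xi_2$, which are spanned by $(1,0,-\alpha)$ and $(0,1,-\beta)$. So $g$ is diagonal, and
comparing bottom rows gives $g=1$.

The eigenvalues of the difference determine $\theta$ and $m_1m_2$ up to three choices. Multiplying $\theta\xi_1$ by the
spectral projection for the eigenvalue $-2\theta h$ and taking the trace gives the further invariant
$\theta\gamma_1=-\theta(h+h^2(m_1-m_2)/\Delta)$. This determines $m_1-m_2$.
\end{proof}

For $a\in\bF_p^\times$ write $t_a=\diag(a,a^{-1},1)$ and $\bm^a=(m_1a^2,m_2a^{-2})$.

\begin{lemma}\label{lm:crossed}
There is a set $\cE\subset(\bF_p^\times)^3$, which is the zero set of a non-zero polynomial of degree $O(1)$ and is stable
under $(\bm,a)\mapsto(\bm^a,a^{-1})$, with the following property. For $i=1,2$, the pairs
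\[
\big(\theta\xi_i(\bm),\ \theta t_a\xi_i(\bm^a)t_a^{-1}\big),
\]
with $\theta\in\bF_p^\times$, with $\bm$ and $\bm^a$ admissible, and with $(\bm,a)\notin\cE$, are free and meet each
conjugacy class $O(1)$ times.
\end{lemma}

\begin{proof}
By the symmetry noted after \eqref{eq:row}, it suffices to treat $i=1$. We may also ignore the stability condition, since
we can enlarge $\cE$ by its image under the involution. Scaling $(m_1,m_2,h)$ by $\lambda$ multiplies $\xi_1$ by $\lambda$
and conjugates it by $\diag(\lambda,\lambda,1)$. So we may assume $h=1$.

Put $\xi=\xi_1(\bm)$ and $\xi'=t_a\xi_1(\bm^a)t_a^{-1}$. By \eqref{eq:row},
\[
\bx\,\xi'=l'(\bx)\,\mathbf u'+\rho'x_2\,(1,0,-A'),\qquad l'(\bx)=A'x_1+B'x_2+x_3,
\]
where $\mathbf u'=(a^{-1},a,*)$ lies in the kernel of $l'$, and
\[
A'=-\frac{3a+m_2a^{-1}}\Delta,\qquad B'=\frac{m_1a+(\Delta+3)a^{-1}}\Delta,\qquad\rho'=m_1-a^{-2}.
\]
Setting $a=1$ gives the corresponding data $l,\mathbf u,A,B,\rho$ for $\xi$. Suppose that $A\neq A'$, and put
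$x=-(B-B')/(A-A')$. Consider the basis
\[
\bb_1=(1,0,-A),\qquad\bb_2=(x,1,*)\in\ker l\cap\ker l',\qquad\bb_3=(1,0,-A').
\]
In this basis
\begin{align*}
\bb_1\xi&=0,&\bb_2\xi&=\rho\bb_1,&\bb_3\xi&=(A-A')\big(\bb_2+(1-x)\bb_1\big),\\
\bb_3\xi'&=0,&\bb_2\xi'&=\rho'\bb_3,&\bb_1\xi'&=a(A'-A)\big(\bb_2+(a^{-2}-x)\bb_3\big).
\end{align*}
The flags of $\xi$ and $\xi'$ are opposite, so the pair determines the lines spanned by the $\bb_j$. It follows that the
pair is free. It also follows that the following quantities, which are unaffected by rescaling the $\bb_j$, are
conjugacy invariants of $(\theta\xi,\theta\xi')$:
\[
J_1=\theta^2\rho a(A'-A),\quad J_2=\theta^2\rho'(A-A'),\quad
J_3=\frac{1-x}{\theta\rho},\quad J_4=\frac{a^{-2}-x}{\theta\rho'} .
\]

Regard the $J_j$ as elements of $\bQ(\theta,m_1,m_2,a)$. As $a\to\infty$ we have $x\to m_1/3$, and
\[
J_4\to-\frac1{3\theta},\quad J_3\to\frac{3-m_1}{3\theta(m_1-1)},\quad
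\frac{J_2^2}{J_1}\to-\frac{3\theta^2m_1^2}{(m_1-1)(m_1m_2-9)},\quad\frac{J_2}a\to\frac{3\theta^2m_1}\Delta .
\]
So at $a^{-1}=0$, the Jacobian of $(J_4,J_3,J_2^2/J_1,1/J_2)$ with respect to $(\theta,m_1,m_2,a^{-1})$ is a product of
four non-zero rational functions. Hence the Jacobian of $(J_1,\dots,J_4)$ does not vanish identically. By homogeneity it
equals $\theta$ times a rational function of $(\bm,a)$.

Let $\mathcal Z\in\bZ[m_1,m_2,a]$ be the product of the numerator of this rational function, the numerator of $A-A'$, and
the denominators of the $J_j$ at $\theta=1$. This is a fixed non-zero polynomial, so it is non-zero modulo every large
$p$. Let $\cE$ be its zero set. Outside $\cE$, all solutions of a system $J_j=\text{const}$ $(1\leq j\leq4)$ are
non-singular, and B\'ezout's theorem shows that there are $O(1)$ of them.
\end{proof}

\section{Transformation into periods}

\subsection{A mean square over shifts}
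Let $H^1=\{g\in H(\bA):\det g\in\bR_+\times\widehat\bZ^\times\}$ and
\[
\sX=N(\bQ)\backslash\{g\in H^1:g_p\in N(\bQ_p)\}.
\]
We equip $\sX$ with $w(X|\det g|)$ times the product of the Haar measures on $N(\bQ_p)$ and on $H(\bQ_v)$, $v\neq p$.
The left translations $L_x\Psi(g)=\Psi(n(x)g)$, $x\in\bQ_p$, are unitary on $L^2(\sX)$.

Let $F\in\pi_1$ and $f\in\pi_2$ be unramified at all primes. Let $\sF$ and $\ff$ be the restrictions of $F_\psi$ and $f$ to
$\sX$; they are fixed by $L_x$ for $x\in\bZ_p$. For $r,m\in\bF_p$ put
\[
\sF_r=\frac1p\sum_{e\bmod p}\psi_p\Big(-\frac{re}p\Big)L_{e/p}\sF,\qquad
\ff_m=\frac1p\sum_{e\bmod p}\psi_p\Big(-\frac{me}p\Big)L_{e/p}\ff .
\]
These select the Fourier coefficients in the classes $r$ and $m$. Define
\[
\Phi_m=\sF_{m-h}\overline{\ff_m},\qquad
\Pi_q=\frac1q\sum_{e\bmod q}\psi_p\Big(\frac{he}q\Big)L_{e/q},\qquad
\cM=\bF_p\smallsetminus\{0,h,9h,3h,-3h\}.
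\]
The orthogonal projection $\Pi_q$ selects the shifts congruent to $h$ modulo $q$, and $\Pi_p\Phi_m=\Phi_m$. Theorem
\ref{thm:main} will follow from the next estimate.

\begin{proposition}\label{pr:meansquare}
Let $X\geq p^8$. Suppose that $f$, $F$ and the derivatives of $F$ of order at most $2$ are bounded by $1$. Then
$\Psi=\sum_{m\in\cM}\Phi_m$ satisfies
\[
\|\Pi_{p^2}\Psi\|^2\ll\frac{1+\lambda_2(p)^2}{p^2}+\frac{p^{5/4}}{X^{1/4}}+\frac{p^{9/2}}{X^{1/2}} .
\]
\end{proposition}

We keep these hypotheses until the proposition is proved.

\subsection{Unfolding}
Let $\varphi_1,\varphi_2\in\pi_1$, and let $\Theta$ be bounded. The group $H(\bQ)$ acts transitively on the non-trivial
characters of $[U]$, with stabilizer $N(\bQ)\ba(\bQ^\times)$. By cuspidality and Parseval's identity,
\[
\cP_Y(\varphi_1\overline{\varphi_2},\Theta)=\int_{N(\bQ)\ba(\bQ^\times)\backslash H(\bA)}
\big(\varphi_{1,\psi}\overline{\varphi_{2,\psi}}\,\Theta\big)(g)\,w(Y|\det g|)\ud g .
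\]
The domain may be identified with $N(\bQ)\backslash H^1d_q^{-1}$. The component of $H^1d_q^{-1}$ at $p$ is the disjoint
union over $j\in\bZ$ of the sets $N(\bQ_p)\diag(p^j,p^{-j})d_q^{-1}K_H$. On the set with $j=0$ the measure is
$q^{-1}\ud n\ud\kappa$. Taking $q=1$ and discarding $j\neq0$, we find that
\begin{equation}\label{eq:trivial}
\|\sF\|^2\leq\cP_X(|F|^2,1)\ll1 .
\end{equation}

Now let $q\in\{p,p^2\}$ and $0\neq v\in\bF_p^2$. Suppose that
$u(z,y)\varphi_1=\psi_p((v_1z+v_2y)/q)\varphi_1$ for all $z,y\in qp^{-1}\bZ_p$. Then $\varphi_{1,\psi}(g)=0$ unless $q$ times
the bottom row of $g_p$ lies in $v+p\bZ_p^2$. This forces $j=0$, and so
\begin{equation}\label{eq:unfold}
\cP_{X/q^3}(\varphi_1\overline{\varphi_2},\Theta)=\frac1q
\int_{\substack{\kappa\in K_H\\(\kappa_{21},\kappa_{22})\equiv v\ (p)}}\int_\sX
\big(\varphi_{1,\psi}\overline{\varphi_{2,\psi}}\,\Theta\big)(gd_q^{-1}\kappa)\ud g\ud\kappa .
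\end{equation}
The inner integral is unchanged when $\kappa$ is multiplied on the left by $N(\bZ_p)$. Each set $N(\bZ_p)\kappa K_H(p)$ has
measure $C_pp^{-3}$, where $C_p=p^4/|GL_2(\bF_p)|\asymp1$.

To evaluate the integrand we use the following identities. If $g\in\sX$ and $n\in N_3(\bQ_p)$ has superdiagonal entries
$x,y$, then
\begin{equation}\label{eq:evaluate}
(nd_qF)_\psi(gd_q^{-1})=\psi_p(y/q)L_{x/q}\sF(g),\qquad(n(x)d_qf)(gd_q^{-1})=L_{x/q}\ff(g).
\end{equation}
Finally, let $\delta(g)\in\bZ_p^\times$ be the $p$-component of the class of $\det g$ in
$\bQ^\times\backslash\bA^\times=\bR_+\times\widehat\bZ^\times$. Then $\delta(gd_q^{-1}\kappa)=\det\kappa$ for $g\in\sX$.

\subsection{The localized vectors enter}
For $\theta,a\in\bF_p^\times$ and admissible $\bm$, put
\[
I(\theta,\bm)=|\langle\Phi_{m_1},L_{\theta/p^2}\Phi_{m_2}\rangle| ,
\]
which does not depend on the lift of $\theta$. With $t=t_a\diag(\theta^2,\theta,1)$, put
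\[
\xi_i=\theta\,t\,\xi_i(\bm)\,t^{-1}\quad(i=1,2),\qquad
\Upsilon(\theta,\bm,a)=\tau_{\xi_1}\overline{\tau_{\xi_2}} .
\]
For $\bmu=(\mu_1,\mu_2)\in(\bF_p^\times)^2$, put $\nu_1=\mu_1E_{21}$, $\nu_2=-\theta^2\mu_2E_{12}$ and
\[
\Theta(\theta,\bmu)=\overline{c_{\nu_1}}\,c_{\nu_2}\,\mathbf 1_{\delta\equiv1\ (p)}\,
\psi_p\Big(-\frac{\theta h(\delta-1)}{p^2}\Big).
\]
In the next lemma neither $\zeta$ nor $\Theta$ depends on $a$. This will allow us to sum over $a$ inside the period.

\begin{lemma}\label{lm:transform}
Suppose $\bm=\bmu^a$ is admissible. Then $\Upsilon(\theta,\bm,a)$ and $\Theta(\theta,\bmu)$ satisfy the hypotheses of Lemma
\ref{lm:period}\textup{(ii)} with $\zeta=\diag(\nu_1-\nu_2+\theta h,\,-2\theta h)$, and
\[
\big|\cP_{X/p^6}\big(\Upsilon(\theta,\bm,a),\Theta(\theta,\bmu)\big)\big|=C_p\,p\,I(\theta,\bm).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:difference} we have $\xi_1-\xi_2=\zeta$. Together with $\det(1+pZ)\equiv1+p\tr Z\pmod{p^2}$, this gives the first
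claim.

The bottom rows of $\xi_1$ and $\xi_2$ begin with $v=((\theta a)^{-1},a)$, so \eqref{eq:unfold} applies with $q=p^2$. By the
first claim, the integrand is right invariant under $K_H(p)$. Since it vanishes unless $\det\kappa\equiv1$, only the set
$N(\bZ_p)\kappa_0K_H(p)$ contributes, where $\kappa_0\in SL_2(\bZ_p)$ and
\[
\kappa_0\equiv\begin{pmatrix}a^{-1}&0\\(\theta a)^{-1}&a\end{pmatrix}\pmod p .
\]
Let $e_1,e_2,e_3$ be the standard column vectors. Put $r_i=m_i-h$ and $\xi_i^*=\kappa_0\xi_i\kappa_0^{-1}$. We have
\[
\kappa_0^{-1}e_1=\theta^{-2}t(e_1-e_2),\qquad\xi_1(\bm)(e_1-e_2)=r_1e_2,\qquad\xi_2(\bm)(e_1-e_2)=r_2e_1 .
\]
It follows that $\xi_i^*e_1=r_i(x_ie_1+e_2)$, with $x_1=0$ and $x_2=\theta$. The bottom row of $\xi_i^*$ begins with $(0,1)$.
So the matrix $n_i$ with columns $e_1$, $\xi_i^*e_1/r_i$, $(\xi_i^*)^2e_1/r_i$ lies in $N_3(\bF_p)$, has $(1,2)$-entry $x_i$,
and satisfies
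\[
\xi_i^*=n_i(r_iE_{21}+E_{32})n_i^{-1}.
\]
In the same way $\kappa_0\nu_i\kappa_0^{-1}=n(x_i)(m_iE_{21})n(x_i)^{-1}$. By \eqref{eq:Howe} and \eqref{eq:evaluate} we obtain,
as functions of $g\in\sX$,
\[
(\tau_{\xi_i})_\psi(gd_{p^2}^{-1}\kappa_0)\doteq p^{5/2}L_{x_i/p^2}\sF_{r_i}(g),\qquad
c_{\nu_i}(gd_{p^2}^{-1}\kappa_0)\doteq p^{1/2}L_{x_i/p^2}\ff_{m_i}(g).
\]
Hence the period has absolute value $p^{-2}\cdot C_pp^{-3}\cdot p^6\cdot I(\theta,\bm)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Translations with denominator $p^2$}

\begin{lemma}\label{lm:p2}
We have $\displaystyle\sum_{\theta\in\bF_p^\times}\ \sum_{\bm\ \mathrm{admissible}}I(\theta,\bm)\ll p^{11/2}X^{-1/2}$.
\end{lemma}

\begin{proof}
We set $I$ and $\Upsilon$ equal to zero when $\bm$ is not admissible. By Leibniz's rule, each derivative of $\Upsilon$ that
occurs in $\|\cdot\|_*$ is a sum of $O(1)$ products $\tau_{\xi_1}(F_1)\overline{\tau_{\xi_2}(F_2)}$ with $\|F_i\|_\infty\leq1$. So
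Lemma \ref{lm:direct} and \eqref{eq:free} give
\begin{equation}\label{eq:Upsilon}
\sum_{\theta,\bm}\|\Upsilon(\theta,\bm,1)\|_*^2\ll p^4 .
\end{equation}
We also have, for each $\bmu$,
\begin{equation}\label{eq:Theta}
\sum_\theta\|\Theta(\theta,\bmu)\|^2\ll1 .
\end{equation}
Indeed, the set $\{\delta\equiv1\}$ has measure $\asymp1/p$, so \eqref{eq:c} gives
$\sum_{\nu,\nu'}\|c_\nu c_{\nu'}\mathbf 1_{\delta\equiv1}\|^2\ll p^3$. The summand is invariant under conjugation by
$SL_2(\bF_p)$. The orbit of $(\nu_1,\nu_2)$ has $\asymp p^3$ elements, and it determines $\theta$ up to sign, because
$\tr\nu_1\nu_2=-\theta^2\mu_1\mu_2$. This proves \eqref{eq:Theta}.

Let $\cB$ be the set of $\bm$ for which the polynomial defining $\cE$ vanishes identically in $a$. Then $|\cB|\ll p$, and for
$\bm\notin\cB$ there are $O(1)$ values of $a$ with $(\bm,a)\in\cE$. By Lemma \ref{lm:transform} with $a=1$ and Lemma
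\ref{lm:period}(ii),
\[
I(\theta,\bm)\ll p^3X^{-1/2}\|\Theta(\theta,\bm)\|\,\|\Upsilon(\theta,\bm,1)\|_* .
\]
By Cauchy's inequality, \eqref{eq:Upsilon} and \eqref{eq:Theta}, the terms with $\bm\in\cB$ contribute
$O(p^3X^{-1/2}\cdot p^{1/2}\cdot p^2)$, which is acceptable.

Now set $I$ and $\Upsilon$ equal to zero for $\bm\in\cB$ as well, and let $\Sigma$ be the remaining sum. Each $\bm$ can be written
as $\bmu^a$ in $p-1$ ways. By Lemma \ref{lm:transform}, there are constants $\omega_a=\omega_a(\theta,\bmu)$ of modulus one such that
\[
(p-1)\Sigma=\frac1{C_p\,p}\sum_{\theta,\bmu}\cP_{X/p^6}\Big(\sum_a\omega_a\Upsilon(\theta,\bmu^a,a),\ \Theta(\theta,\bmu)\Big).
\]
Lemma \ref{lm:period}(ii), Cauchy's inequality and \eqref{eq:Theta} now give
\begin{equation}\label{eq:Sigma}
\Sigma\ll p^3X^{-1/2}\,\mathcal W^{1/2},\qquad
\mathcal W=\sum_{\theta,\bmu}\Big\|\sum_a\omega_a\Upsilon(\theta,\bmu^a,a)\Big\|_*^2 .
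\end{equation}

It remains to prove that $\mathcal W\ll p^5$. By Leibniz's rule we may replace $\|\cdot\|_*$ by $\|\cdot\|$, provided the two factors
of $\Upsilon$ are formed from vectors $F_1,F_2$ bounded by $1$. The bound \eqref{eq:Upsilon} holds for these products with the norm
$\|\cdot\|$. Expand the square and take absolute values. Translation by a lift of $t_b$ sends $|\Upsilon(\theta,\bm,a)|$ to
$|\Upsilon(\theta,\bm,ab)|$, so we obtain at most
\[
(p-1)\sum_{\theta,\bm,a}\int_{[G]}|\Upsilon(\theta,\bm,1)\,\Upsilon(\theta,\bm^a,a)| .
\]
If $(\bm,a)\in\cE$, the integral is at most $\|\Upsilon(\theta,\bm,1)\|^2+\|\Upsilon(\theta,\bm^a,1)\|^2$. By the symmetry of $\cE$, each
$\bm\notin\cB$ occurs $O(1)$ times in either position. So these terms sum to $O(p^4)$ by \eqref{eq:Upsilon}.

If $(\bm,a)\notin\cE$, we pair the four factors in the other way. Let $\xi_1,\xi_2$ be the matrices attached to $(\theta,\bm,1)$, and
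$\xi_1',\xi_2'$ those attached to $(\theta,\bm^a,a)$. The integral is at most
\[
\|\tau_{\xi_1}(F_1)\tau_{\xi_1'}(F_1)\|^2+\|\tau_{\xi_2}(F_2)\tau_{\xi_2'}(F_2)\|^2 .
\]
The pairs $(\xi_i,\xi_i')$ are conjugate, by $\diag(\theta^2,\theta,1)$, to those of Lemma \ref{lm:crossed}. By \eqref{eq:free}, these
terms also sum to $O(p^4)$. Hence $\mathcal W\ll p^5$.
\end{proof}

\subsection{Translations with denominator $p$}

\begin{lemma}\label{lm:p1}
We have
\[
\Big\|\sum_{m\neq h}\Phi_m\Big\|^2+\sum_{m\neq h}\|\Phi_m\|^2\ll\mathcal V:=\frac{1+\lambda_2(p)^2}p+\frac{p^{9/4}}{X^{1/4}} .
\]
\end{lemma}

\begin{proof}
Put $\sF^\flat=\sF-\sF_0$ and $\Psi_b=\sF^\flat\,\overline{L_{b/p}\ff}$ for $b\in\bF_p$. Then
$\Pi_p\Psi_b=\sum_{m\neq h}\psi_p(-bm/p)\Phi_m$. So the two quantities to be bounded are $\langle\Pi_p\Psi_0,\Psi_0\rangle$ and
$\frac1p\sum_b\langle\Pi_p\Psi_b,\Psi_b\rangle$. The term $e=0$ of $\Pi_p$ contributes $O(1/p)$, by \eqref{eq:trivial}. For $e\neq0$ write
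$b=ej$. It then suffices to show that for each $j\in\bF_p$,
\[
\mathcal C_j:=\frac1p\sum_{e\in\bF_p^\times}\psi_p\Big(\frac{he}p\Big)\langle L_{e/p}\Psi_{ej},\Psi_{ej}\rangle\ll\mathcal V .
\]

Let $f_j=n(j)d_pf$. This vector is fixed by the stabilizer in $K_H$ of a point of $\bP^1(\bF_p)$. The mean of $\overline{f_{j+1}}f_j$ over
the $SL_2(\bA)$-orbit of $g$ depends only on $\delta(g)$. The determinant maps the common stabilizer of two points onto $\bZ_p^\times$,
so this mean is a constant $\varrho$. It is a fixed multiple of $\langle f,n(1/p)f\rangle$. Since $n(1/p)\in K_H\diag(p,p^{-1})K_H$, the
Hecke relations give
\[
\langle f,n(1/p)f\rangle=\frac{p\lambda_2(p^2)-1}{p(p+1)}\|f\|^2,\qquad\text{so that}\quad\varrho\ll\frac{1+\lambda_2(p)^2}p .
\]
Put $\Theta=(\overline{f_{j+1}}f_j-\varrho)\psi_p(h\delta/p)$, and apply \eqref{eq:unfold} to $\sigma_1\overline{\sigma_0}$ with $q=p$ and
$v=v_0$. The domain of $\kappa$ is the union of the sets $N(\bZ_p)\ba(e)K_H(p)$ over $e\in\bF_p^\times$. By \eqref{eq:evaluate},
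\[
(\sigma_t)_\psi(gd_p^{-1}\ba(e))=p^{3/2}L_{et/p}\sF^\flat(g),\qquad f_j(gd_p^{-1}\ba(e))=L_{ej/p}\ff(g).
\]
Using \eqref{eq:trivial} for the term containing $\varrho$, we obtain
\[
\cP_{X/p^3}(\sigma_1\overline{\sigma_0},\Theta)=C_p\,\mathcal C_j+O(|\varrho|).
\]
By Lemma \ref{lm:period}(i) and \eqref{eq:sigma}, the left side is $O((p^5/X)^{1/4}\,p)$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:meansquare}}
Lemma \ref{lm:p2} does not cover the pairs with $m_1m_2=9h^2$, and we remove them by positivity. The map $\iota(m)=9h^2/m$ is an
involution of $\cM$ without fixed points. Adding the non-negative quantity
$\frac12\sum_{m\in\cM}\|\Pi_{p^2}(\Phi_m-\Phi_{\iota(m)})\|^2$ gives
\[
\|\Pi_{p^2}\Psi\|^2\leq\sum_{m_1,m_2\in\cM}\big(1+\mathbf 1_{m_2=m_1}-\mathbf 1_{m_2=\iota(m_1)}\big)
\langle\Phi_{m_1},\Pi_{p^2}\Phi_{m_2}\rangle .
\]
Only admissible pairs have a non-zero coefficient. Since $\Pi_p\Phi_m=\Phi_m$, we have
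\[
\Pi_{p^2}\Phi_m=\frac1p\sum_{\theta=0}^{p-1}\psi_p\Big(\frac{h\theta}{p^2}\Big)L_{\theta/p^2}\Phi_m .
\]
By Lemma \ref{lm:p2}, the terms with $\theta\neq0$ contribute $O(p^{9/2}X^{-1/2})$. The terms with $\theta=0$ contribute at most
\[
\frac1p\Big\|\sum_{m\in\cM}\Phi_m\Big\|^2+\frac2p\sum_{m\in\cM}\|\Phi_m\|^2 .
\]
The set $\cM$ is obtained from $\bF_p\smallsetminus\{h\}$ by removing four elements, so this is $O(\mathcal V/p)$ by Lemma
\ref{lm:p1}. \qed

\subsection{Completion of the proof}
We may assume that $X$ is large. Put $Q=X^{1/13}$, and consider the primes $p\in[Q,2Q]$. Only $O(1)$ of them divide $h$. For the others,
the condition $n+h\notin\cM$ means that $p\mid n+jh$ for some $j\in\{1,0,-8,-2,4\}$. By \eqref{eq:RS}, the at most five terms with
$n+jh=0$ contribute $O(X^{3/4+\varepsilon})$ to $\sD_h(X)$. Every other $n\leq2X$ satisfies the condition for $O(1)$ primes $p$. Averaging
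over $p$ and using \eqref{eq:RS}, we can therefore choose $p\nmid h$ such that $\lambda_2(p)\ll X^\varepsilon$ and
\[
\sD_h(X)=\sum_{n+h\in\cM}\lambda_1(1,n)\lambda_2(n+h)V\Big(\frac nX\Big)+O\Big(\frac{X^{1+\varepsilon}}Q\Big).
\]

Fix a real smooth function $W$ supported in $[\frac12,2]$ with $\sum_{j\in\bZ}W(2^jy)=1$ for $y>0$. Insert the factors $W(Z(n+h)/X)$ with
$Z=2^j$, and call the resulting sums $\sD(Z)$. They vanish unless $1\ll Z\ll X$. If $Z>X^\varepsilon$, then $n/X\leq1+2X^{-\varepsilon}$, and
$\sD(Z)$ is negligible because $V$ vanishes to infinite order at $1$. So we may assume $1\ll Z\leq X^\varepsilon$.

Let $F$ and $f^0$ be the vectors given by Lemma \ref{lm:Kirillov} for $V_1=V$ and $V_2=W$. Let $f$ be the translate of $f^0$ by $\ba(Z)$ at the
real place. Each derivative of $F$ is $O(1)$, and each derivative of $f$ is $O(X^\varepsilon)$. Form $\Psi$ from $F$ and $f$, and put
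\[
\widehat\Psi(g)=\int_{\bQ\backslash\bA}\Psi(n(x)g)\psi(hx)\ud x .
\]
By Lemma \ref{lm:Kirillov},
\[
\widehat\Psi(\ba(1/X))=Z^{1/2}X^{-3/2}\sD(Z).
\]
The coefficient $\widehat\Psi$ is unchanged when $\Psi$ is replaced by $\Pi_{p^2}\Psi$. Left translation by $\ba(1/X)$ multiplies the measure on
$N(\bR)\backslash H(\bR)$ by $X$. Hence, for a small fixed neighbourhood $\Omega$ of $1$ in $H(\bR)$, Bessel's inequality gives
\[
X\int_\Omega|\widehat\Psi(\ba(1/X)g)|^2\ud g\ll\|\Pi_{p^2}\Psi\|^2\ll X^\varepsilon p^{-2}.
\]
The last step is Proposition \ref{pr:meansquare} with $X\asymp p^{13}$. By Leibniz's rule the same bound holds for the derivatives of
$\widehat\Psi$ of order at most $3$, since they are sums of expressions of the same shape formed from derivatives of $F$ and $f$. Sobolev's
inequality on $\Omega$ now gives $\widehat\Psi(\ba(1/X))\ll X^{-1/2+\varepsilon}p^{-1}$. Therefore
\[
\sD(Z)\ll X^{1+\varepsilon}p^{-1}\ll X^{\frac{12}{13}+\varepsilon}.
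\]
Summing over $Z$ proves Theorem \ref{thm:main}. \qed

\section{Remarks}

One expects $\sD_h(X)\ll X^{1/2+\varepsilon}$, and Theorem \ref{thm:main} remains far from this. Our argument loses in three places. Positivity
replaces one shift by about $X/p^2$ shifts. Lemma \ref{lm:period} bounds a projection onto Eisenstein series by a full $L^2$-norm. Finally, we
obtain no cancellation in the sum over $a$ in \eqref{eq:Sigma}. Square-root cancellation there, with matching improvements for the set $\cB$ and in
Lemma \ref{lm:p1}, would give the exponent $\frac{11}{12}$ of \cite{To16}. We have not been able to prove this.

Proposition \ref{pr:meansquare} depends on $h$ only through its class modulo $p^2$. This is why the bound is as strong for $|h|\asymp X$ as for
$h=1$. We have made no attempt to gain from the smallness of $h$.

\end{document}
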